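\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Nonlinear atom interferometer reaches Heisenberg scaling in asymptotically minimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collisions in a Bose-Einstein condensate can entangle the atoms inside a Ramsey interferometer and push its precision past the standard quantum limit~\cite{Gross}. They must do so quickly, because atoms are lost while they interact. However, the fastest known use of this one-axis-twisting interaction stalls far from Heisenberg scaling, and the schemes that squeeze more deeply are slower~\cite{Liu,Opatrny,Thurtell}. Here we prove that this trade-off disappears for large atom number $N$. For an interaction of strength $\chi$, no linear drive can reduce the squeezing factor below $e^{-N\chi t}N/(N+1)$ in a time $t$. We construct a nonlinear beam splitter that gives a phase error below $2.11/N$ after a time $N\chi t=\ln N+O(\ln\ln N)$, which is therefore optimal including its leading coefficient. It uses an interaction of fixed sign, a number of pulses polynomial in $\ln N$ and ordinary population readout. Its output has a visibility of asymptotically at least $3/4$ and implies the entanglement of more than $0.44N$ atoms. The results are analytical and concern the lossless two-mode model.
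\end{abstract}

\maketitle

A Ramsey interferometer turns a phase $\varphi$ into a population difference between two atomic modes. For $N$ atoms the modes form a spin of length $J=N/2$, and the phase error is $\Delta\varphi=\xi_S/\sqrt N$, with the squeezing factor~\cite{Wineland}
\begin{equation}
\xi_S^2=\frac{N\,\Delta J_z^2}{\langle J_x\rangle^2+\langle J_y\rangle^2}.\nonumber
\end{equation}
Uncorrelated atoms give at best $\xi_S^2=1$. Heisenberg scaling means $\xi_S^2=O(1/N)$. Gross \emph{et al.}~\cite{Gross} replaced the first beam splitter by a nonlinear one and obtained a $15\%$ gain in phase sensitivity. They inferred $\xi_S^2=-8.2\,$dB and the entanglement of $170$ atoms. Their system is described by
\begin{equation}
H/\hbar=\chi J_z^2+\bm\Omega(t)\cdot\bm J ,\qquad \chi>0 .\label{eq:model}
\end{equation}
We work with this model and start from a coherent spin state. As in ref.~\cite{Gross}, the interaction is neglected during strong pulses, which thus act as instantaneous rotations.

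A single twist, as used in that experiment, cannot do better than $\xi_S^2\sim N^{-2/3}$, and takes a time $N\chi t\sim N^{1/3}$ to get there~\cite{Kitagawa}. Adding a constant drive $\Omega_x=N\chi/2$ gives twist-and-turn dynamics~\cite{Muessel}. In the Gaussian approximation this squeezes as $e^{-N\chi t}$, the best possible rate within that approximation~\cite{Opatrny,Munoz}. The state soon bends into an S shape, however, and squeezing stalls near $N^{-1/2}$. Ideal two-axis counter-twisting~\cite{Kitagawa} has no such bend and numerically reaches $3.9/N$~\cite{Yu}. Liu \emph{et al.}~\cite{Liu} synthesize it from Eq.~(\ref{eq:model}) with a rapid pulse train, at two thirds of the twist-and-turn rate, so that $N\chi t\simeq\frac32\ln N$. Shorter trains have been studied numerically~\cite{Shen,Zhang}. A few long twists also squeeze deeply~\cite{Carrasco}. Thurtell and Miyake~\cite{Thurtell} find $\xi_S^2\sim N^{-1+3^{-k}}$ with $k$ twists, but the last of them takes $N\chi t\sim N^{1-2/3^k}$.

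The work closest to ours is that of Opatrn\'y~\cite{Opatrny}, who proposed to begin with twist-and-turn and then switch to synthesized counter-twisting. A plain switch has to come before the bend matters. We estimate that this happens at $N\chi t\simeq\frac12\ln N$, which gives a total of $\frac54\ln N$.

In this letter we let the bend develop and remove it afterwards, and we show that this gives the minimal time. The first result is a speed limit that needs no Gaussian approximation. For every $N$ and every drive $\bm\Omega(t)$,
\begin{equation}
\xi_S^2(t)\ \ge\ \frac{N}{(N+1)e^{N\chi t}-1}.\label{eq:limit}
\end{equation}
Heisenberg scaling therefore requires $N\chi t\ge\ln N-O(1)$. The second and main result is a matching beam splitter. There is a constant $C$ such that, for all large $N$, twist-and-turn dynamics interrupted by at most $(\ln N)^C$ pulses gives
\begin{equation}
\xi_S^2\le\frac{40/9+o(1)}{N},\qquad N\chi t\le\ln N+C\ln\ln N ,\label{eq:main}
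\end{equation}
with visibility $\mathcal V=|\langle\bm J\rangle|/J\ge3/4-o(1)$. Here $t$ is the duration of the whole sequence. The state, its variance $\Delta J_z^2$ and its visibility approach those of ideal counter-twisting, so the speed is gained at no cost in squeezing. All proofs are in the Supplementary Information.

To describe the sequence we set $h=2/N$, $(X,Y,Z)=h\bm J$, $D=1-X$ and $\tau=N\chi t$, and we polarize the atoms along $x$. In axes tilted by $\pi/4$ about $x$, twist-and-turn dynamics reads, up to a global phase,
\begin{equation}
ih\,\partial_\tau\psi=\left(H_0-\tfrac14D^2\right)\psi,\qquad H_0=\tfrac14(YZ+ZY).\label{eq:tnt}
\end{equation}
The term $H_0$ is ideal counter-twisting, which squeezes $Z$ at the full rate. The bend is due to $-D^2/4$. It can be opposed by a \emph{kick}
\begin{equation}
e^{-isD^2/2h}\ \propto\ e^{isJ_x}e^{-isJ_x^2/N},\qquad s>0 .\nonumber
\end{equation}
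To apply a kick, one turns the mean spin onto the twisting axis, waits for a time $s/N\chi$ without drive, turns it back and rotates about $x$. Kicks take time but do not stretch the state. Cancelling $-D^2/4$ continuously adds half of the running time, which is the factor $3/2$ of ref.~\cite{Liu}.

A late kick can, however, undo a bend that has built up over a long time. Consider a single kick with $s=9/16$, followed by a final twist-and-turn period $\tau=\ln(3/2)$. It cancels the two leading orders of the bend and gives
\begin{equation}
\xi_S^2\le(\ln N)^CN^{-3/4},\qquad N\chi t=\tfrac34\ln N+\tfrac9{16}.\label{eq:one}
\end{equation}
This already improves on a single twist in the scaling of both depth and time. More generally, for each integer $\mu\ge1$ there is a finite list of kicks, independent of $N$, that gives
\begin{equation}
\xi_S^2\le(\ln N)^{C_\mu}N^{-\frac{\mu}{\mu+1}},\quad N\chi t=\tfrac{\mu}{\mu+1}\ln N+O(1).\label{eq:fixed}
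\end{equation}
A fixed number of pulses thus comes arbitrarily close to the Heisenberg exponent with $N\chi t$ only logarithmic in $N$. The sequences of ref.~\cite{Thurtell} use fewer pulses, but need $N\chi t$ almost linear in $N$.

For Eq.~(\ref{eq:main}) the state must be straightened along a large part of a great circle, to an accuracy better than $1/N$. We do this with kicks placed in a final window of length $O(\ln\ln N)$. Their strengths are chosen to cancel about $(\ln N)^3$ orders of the bend exactly. Such cancellations are usually exponentially ill conditioned. Here a conformal change of variable makes the response to each Fourier component of the kick strengths explicit, and only polynomial factors are lost. The strengths follow from a convergent iteration of classical equations. A last rotation about $x$ aligns the squeezed direction with the phase, and the rest of the interferometer is linear.

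The squeezing also certifies entanglement. If no more than $w$ atoms are entangled with each other, then $\xi_S^2\ge2/(w+2)$~\cite{Sorensen,Fadel}. Equation~(\ref{eq:main}) therefore implies $w\ge(9/20-o(1))N$.

We have determined, to leading order, the time a one-axis-twisting interferometer needs to reach Heisenberg scaling with linear readout. We have not performed an experiment or a simulation. Equation~(\ref{eq:limit}) holds at any size. For $N=400$ and the values $\chi=2\pi\times0.063\,$Hz and $t=18\,$ms of ref.~\cite{Gross}, it excludes squeezing beyond $-12.4\,$dB. Equations~(\ref{eq:main}), (\ref{eq:one}) and (\ref{eq:fixed}) are asymptotic, and our error bounds are too crude to predict the gain for a few hundred atoms. They assume a known atom number, exact pulses and no loss. Whether the term $\ln\ln N$ is necessary remains open. We note that Yang, Wei and Yin~\cite{Yang} have recently proved optimal circuit depths for squeezing with different resources, namely ancillas and measurements.

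\appendix
\section{Supplementary Information}

\subsubsection{Derivation of the speed limit}

The scaled spin obeys $[X,Y]=ihZ$ and its cyclic permutations, and $X^2+Y^2+Z^2=1+h$. In this section we use laboratory axes. Let $m$ be the length of the mean of $(X,Y,Z)$ and $\Gamma$ the symmetrized covariance matrix. Its trace is $V=1+h-m^2$. Define
\begin{equation}
W=\sqrt{V^2-h^2m^2}=\sqrt{(1-m^2)\left[(1+h)^2-m^2\right]}.\nonumber
\end{equation}

The drive does not change $m$. At a given instant choose the azimuth so that $\langle Y\rangle=0$. The interaction then gives $m\dot m=-\langle X\rangle\Gamma_{yz}$, where a dot means $d/d\tau$. Take orthonormal axes $1,2,3$ with axis $1$ along the mean spin and axis $2$ along $y$. The $z$ axis lies in the plane of axes $1$ and $3$. The Cauchy-Schwarz inequality gives $\Gamma_{12}^2\le\Gamma_{11}\Gamma_{22}$, and the Robertson-Schr\"odinger relation gives $\Gamma_{23}^2\le\Gamma_{22}\Gamma_{33}-h^2m^2/4$. Hence
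\begin{equation}
\Gamma_{yz}^2\le\Gamma_{12}^2+\Gamma_{23}^2\le\Gamma_{22}(V-\Gamma_{22})-\frac{h^2m^2}{4}\le\frac{W^2}{4}.\label{eq:chain}
\end{equation}
It follows that $|\dot m|\le W/2$ at almost all times.

The third expression in Eq.~(\ref{eq:chain}) is nonnegative, so $2\Gamma_{22}\le\Xi$, where $\Xi=V+W$. With $\Gamma_{22}\Gamma_{zz}\ge h^2\langle X\rangle^2/4$ this gives $\xi_S^2\ge h/\Xi$. For $m<1$ we have $d\Xi/dm=-m(2\Xi+h^2)/W$, and thus $\dot\Xi\le\Xi+h^2/2$. For $m=1$ we have $\Xi=h$. Integrating from the last time at which $m=1$ gives $\Xi\le(h+h^2/2)e^\tau-h^2/2$. This is Eq.~(\ref{eq:limit}).

The same argument bounds the visibility. Reaching a fixed length $m_0\in(0,1)$ takes a time
\begin{equation}
\tau\ge2\int_{m_0}^1\frac{dm}{W}=\ln\left(4N\,\frac{1-m_0}{1+m_0}\right)+o(1).\label{eq:vis}
\end{equation}
To evaluate the integral, put $d=1-m$. Use $W=2\sqrt{d(d+h)}\,[1+O(\sqrt h)]$ for $d\le\sqrt h$, and $W=(1-m^2)[1+O(\sqrt h)]$ otherwise.

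\subsubsection{Pulse sequence and notation}

From now on we use the tilted axes, and $\tau$ counts only the twist-and-turn time. Fix $v\in(0,1)$ and set
\begin{gather}
T=\ln(4vN),\qquad q=e^{\tau-T},\nonumber\\
L=\lceil\ln N\rceil,\qquad M=L^3,\qquad\eta=M^{-A}.\nonumber
\end{gather}
For $0\le\tau\le T$ we have $h/8\le q\le1$.

We write $a\lesssim a'$ if the modulus or norm of $a$ is at most $M^Ca'$ for all large $N$, with $C$ independent of $A$. Only finitely many such exponents are used. We fix $A$ so large that every quantity shown to be $\lesssim\eta^{1/3}$ tends to zero. A quantity is \emph{negligible} if it decays faster than every power of $1/N$.

The kicks are applied at $\tau_i=T-i\eta^2$ for $i=1,\dots,K$, where $K=\lceil\eta^{-2}\ln\eta^{-2}\rceil$. The earliest one has $\eta^2/e\le q(\tau_K)\le\eta^2$. Their strengths are
\begin{equation}
s_i=\int_{\tau_i}^{\tau_i+\eta^2}\!\left(\tfrac12+r\right)d\tau,\qquad r=\sum_{n=2}^Mc_n\sin n\alpha ,\label{eq:kicks}
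\end{equation}
where $\alpha\in[0,\pi]$ is defined by $q=\sin^2(\alpha/2)$. We will find real $c_n$ with $|c_n|\le\eta$. Then $0<s_i<\eta^2$, so the sign of $\chi$ is never reversed, and
\begin{equation}
N\chi t=T+\sum_is_i\le T+2A\ln M+1 .\nonumber
\end{equation}
Since also $K\le M^{2A+1}$, the duration and the number of pulses are as claimed.

\subsubsection{Calculation of the kick strengths}

Let $\theta$ be the azimuth about $x$, measured from $y$, and treat $D$ as a number. Put
\begin{equation}
u=\frac{D}{2-D},\qquad b=D-\frac{D^2}{2}=\frac{2u}{(1+u)^2}.\nonumber
\end{equation}
The classical counterpart of the sequence is $\dot D=\partial_\theta\mathcal H$, $\dot\theta=-\partial_D\mathcal H$, with
\begin{equation}
\mathcal H=\tfrac12b\sin2\theta+\tfrac12\left(\nu-\tfrac12\right)D^2,\quad\nu=\sum_is_i\delta(\tau-\tau_i).\nonumber
\end{equation}
Before the first kick the curve $\theta=\frac12\arcsin u$, on which $\mathcal H=0$, is invariant. This is the S-shaped curve. We show that, for suitable $c_n$, the flow carries it to a graph $\theta=g(D,\tau)$ over the region $D\ge-2h$, $u\le Mq$, with
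\begin{align}
(q\partial_D)^kg&\lesssim\eta\quad\text{for each fixed }k\ge0,\label{eq:small}\\
|g(D,T)|&\le e^{-\sqrt M}\quad\text{for }D\ge0.\label{eq:flat}
\end{align}
A graph carried by the flow obeys $\partial_\tau g=-\partial_D[\mathcal H(D,g)]$. Since $\mathcal H$ vanishes at $D=0$, the function $S=\int_0^Dg\,dD'$ then solves the Hamilton-Jacobi equation
\begin{equation}
\partial_\tau S=-\mathcal H(D,g).\label{eq:HJ}
\end{equation}
In particular, $S$ jumps by $-s_iD^2/2$ at a kick.

\emph{Complex trajectories.} We label the trajectories by $\kappa$. They start just before $\tau_K$ with $u=\kappa q$ and $\theta=\frac12\arcsin u$. We allow complex $c_n$ with $|c_n|\le\eta$, and complex $\kappa$ in
\begin{equation}
\Lambda=\left\{\kappa=\frac{4\zeta}{(1-\zeta)^2}:\ |\zeta|<\rho\right\},\qquad\rho=1-\frac1M .\nonumber
\end{equation}
The map $\zeta\mapsto\kappa$ is a multiple of the Koebe function, so it is one-to-one and $\Lambda$ is star-shaped about $0$. Since $1+\kappa=(1+\zeta)^2/(1-\zeta)^2$, we have
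\begin{equation}
|\kappa q|\le4M^2,\qquad|1+\kappa q|\ge\frac1{4M^2}\label{eq:domain}
\end{equation}
for $\kappa\in\Lambda$ and $0<q\le1$. With $p=b\theta$ and $f(u)=bD=4u^2/(1+u)^3$, the equations of motion are
\begin{align}
\dot u&=u\cos2\theta,\nonumber\\
\dot p&=b(1-D)\left(\theta\cos2\theta-\tfrac12\sin2\theta\right)-\left(\nu-\tfrac12\right)f(u).\nonumber
\end{align}
For $\kappa=0$ the solution is $u=\theta=0$.

Let $\kappa\ne0$, and suppose that $|\theta|\le\eta^{2/3}$ before some time $\tau$. The kick window is shorter than $M$, so
\begin{equation}
u/(\kappa q)-1\lesssim\eta^{4/3}.\label{eq:u}
\end{equation}
By Eq.~(\ref{eq:domain}), $b$, $f$ and $u\,df/du$ are then $\lesssim|\kappa|q$, while $1/b\lesssim1/(|\kappa|q)$ and $D\lesssim1$. It follows that
\begin{equation}
p(\tau)=-\int_{-\infty}^\tau r\,f(\kappa q)\,d\tau'+E,\qquad E\lesssim|\kappa|q\,\eta^2 .\label{eq:p}
\end{equation}
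Indeed, $E$ consists of four parts.
\begin{enumerate}
\item The initial value of $p$ and the part of the integral before $\tau_K$ are $\lesssim|\kappa|q(\tau_K)^2$.
\item The first term of $\dot p$ is cubic in $\theta$, so it is $\lesssim|\kappa|q\eta^2$. So is its integral.
\item The primitive of $\nu-\frac12-r$, taken from just before $\tau_K$, is bounded by $\eta^2$ because of Eq.~(\ref{eq:kicks}). Since $u$ is continuous at the kicks, integration by parts gives $\int(\nu-\frac12-r)f(u)\,d\tau'\lesssim|\kappa|q\eta^2$.
\item Replacing $f(u)$ by $f(\kappa q)$ under the integral costs $\lesssim|\kappa|q\eta^{7/3}$, since $r\lesssim\eta$.
\end{enumerate}
Equation~(\ref{eq:p}) gives $\theta=p/b\lesssim\eta$, also across a kick. This is far below the assumed bound. The solution therefore exists up to $T$, obeys these estimates throughout, and is holomorphic in $\kappa$ and the $c_n$.

\emph{Cancellation of the bend.} The generating function of the Chebyshev polynomials of the second kind gives
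\begin{equation}
\frac{\kappa}{1+\kappa q}=\frac{4\zeta}{1-2\zeta\cos\alpha+\zeta^2}=4\sum_{n\ge1}\zeta^n\frac{\sin n\alpha}{\sin\alpha}.\nonumber
\end{equation}
We also have $f(\kappa q)/q=-2\kappa^2\partial_\kappa^2[\kappa/(1+\kappa q)]$ and $q\,d\tau=dq=\frac12\sin\alpha\,d\alpha$. By orthogonality of the sines, Eq.~(\ref{eq:p}) at $\tau=T$ becomes
\begin{equation}
p(T)=2\pi\kappa^2\,\partial_\kappa^2\left[\sum_{n=2}^Mc_n\zeta^n+\Phi\right].\label{eq:pT}
\end{equation}
Here $\Phi$ is defined by $2\pi\kappa^2\partial_\kappa^2\Phi=E(T)$, with $\Phi=\partial_\kappa\Phi=0$ at $\kappa=0$.

Both $b$ and $\theta$ vanish at $\kappa=0$, so $p(T)$ and $E(T)$ have a double zero there. On the boundary of $\Lambda$ we have $|\kappa|>1/2$, and the maximum principle gives $E(T)/\kappa^2\lesssim\eta^2$. Integrating twice along rays gives $\Phi\lesssim\eta^2$ on $\Lambda$. Write $\Phi=\sum_{n\ge2}\Phi_n(c)\zeta^n$. Since $\rho^{-M}\le4$, Cauchy's estimate gives $\Phi_n\lesssim\eta^2$ uniformly for $n\le M$.

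The holomorphic map $c_n\mapsto-\Phi_n(c)$, $2\le n\le M$, thus sends the polydisc of radius $\eta$ into one of radius $\lesssim\eta^2$. By Cauchy's estimate again, it is a contraction of the polydisc of radius $\eta/2$. It preserves real vectors, so iteration from $c=0$ converges to a real fixed point. We use this fixed point in Eq.~(\ref{eq:kicks}).

Equation~(\ref{eq:pT}) now gives $p(T)=O(\kappa^{M+1})$, so $\theta(T)$ vanishes to order $M$ at $\zeta=0$. Since $|\theta|\le1$, the Schwarz lemma gives $|\theta(T)|\le(|\zeta|/\rho)^M$. For $0\le\kappa\le2M$ and large $M$ we have $1-\zeta=2/(1+\sqrt{1+\kappa})\ge1.3/\sqrt M$. Hence $|\theta(T)|\le e^{-\sqrt M}$ on this interval.

\emph{The curve as a graph.} Every point within distance $1/2$ of $[0,2M]$ lies in $\Lambda$, because there
\begin{equation}
1-|\zeta|^2=\frac{4\,\mathrm{Re}\sqrt{1+\kappa}}{|1+\sqrt{1+\kappa}|^2}\gg\frac1M .\nonumber
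\end{equation}
By Eq.~(\ref{eq:u}) and Rouch\'e's theorem, $\kappa$ is a holomorphic function of $u/q$ within distance $1/4$ of $[0,M]$. It maps $[0,M]$ into $[0,2M]$. This defines $g$ for $\tau\ge\tau_K$, where $h\ll q$, and proves Eq.~(\ref{eq:flat}). Equation~(\ref{eq:small}) follows from $\theta\lesssim\eta$, Cauchy's estimate and $q\partial_D=\frac12(1+u)^2\,\partial/\partial(u/q)$. For $\tau<\tau_K$ it follows from $g=\frac12\arcsin u$ and $q\le\eta^2$.

\subsubsection{Localization of the quantum state}

Let $|n\rangle$ be the eigenstate of $D$ with eigenvalue $hn$, for which $u=n/(N-n)$. The initial state is $|0\rangle$. The operator $R=Y-iZ$ acts as
\begin{equation}
R|n\rangle=h\sqrt{(n+1)(N-n)}\,|n+1\rangle,\nonumber
\end{equation}
and $H_0=(R^{\dagger2}-R^2)/8i$. Thus $H_0/h$ couples $n$ to $n+2$ with an amplitude of modulus $\beta_n\le(n+2)(N-n)/4N$. All other terms, including the kicks, are diagonal.

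We claim that the component of $\psi$ with $u>Mq/4$ is negligible for $0\le\tau\le T$. Put $a=L^2$ and
\begin{equation}
\lambda(n)=\ln\frac{n+a}{N-n+a},\qquad\delta_n=\frac{\lambda(n+2)-\lambda(n)}{2}.\nonumber
\end{equation}
The Schr\"odinger equation and the Cauchy-Schwarz inequality give
\begin{equation}
\frac{d}{d\tau}\langle e^{L\lambda}\rangle\le\max_n\left[4\beta_n\sinh(L\delta_n)\right]\langle e^{L\lambda}\rangle .\nonumber
\end{equation}
Since $d\lambda/dn=(N+2a)/[(n+a)(N-n+a)]$, the mean value theorem gives $4\beta_n\delta_n\le1+2a/N$ and $L\delta_n\le2/L$. The growth rate is therefore at most $L+O(1/L)$. As $T\le L+2$, we get $\langle e^{L\lambda}\rangle\le O(1)\,(4aq)^L$.

For $u>Mq/4$ and large $N$ we have $e^\lambda\ge Mq/8$. By Markov's inequality this region has probability at most $O(1)\,(32/L)^L$, which is negligible. The same proof applies to the ideal counter-twisting state $\psi_0=e^{-i\tau H_0/h}|0\rangle$.

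Multiplication by a bounded number of spin operators shifts $n$ by a bounded amount. The resulting vectors are thus negligible on $u>Mq/2$. Elsewhere $D\le\min(2,Mq)$.

\subsubsection{Validity of the semiclassical description}

We remove the bend from the wave function by a phase factor, as in the WKB method, and bound what is left. Multiply $S$ by a fixed smooth function of $u/Mq$ that equals $1$ below $1/2$ and $0$ above $1$. We keep the names $S$ and $g=\partial_DS$. Equation~(\ref{eq:small}) still holds, and Eq.~(\ref{eq:HJ}) holds for $u\le Mq/2$. Define
\begin{equation}
\tilde\psi=e^{-iS(D,\tau)/h}\psi,\qquad P=\sqrt q\,Z/h .\nonumber
\end{equation}
Then $\tilde\psi(0)=|0\rangle$. At a kick the jumps of $S$ and $\psi$ cancel for $u\le Mq/2$, so the sum of all jumps of $\tilde\psi$ is negligible. We will prove
\begin{equation}
P^k\tilde\psi\lesssim1,\qquad P^k\psi_0\lesssim1\qquad(k\le3).\label{eq:mom}
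\end{equation}

\emph{Transformed Hamiltonian.} Let $G(D)=[S(D+h)-S(D-h)]/2h$. Then $e^{-iS/h}R^{\dagger2}e^{iS/h}=R^\dagger e^{2iG}R^\dagger$ exactly. Insert $R^\dagger=Y+iZ$ and use Eq.~(\ref{eq:HJ}). Between kicks this gives $ih\,\partial_\tau\tilde\psi=\tilde H\tilde\psi$ up to a negligible vector, with the Hermitian operator
\begin{equation}
\tilde H=\tfrac14\left(Y\gamma Z+Z\gamma Y\right)-\tfrac12Z\sigma Z+U .\nonumber
\end{equation}
Here $\gamma=\cos2G$ and $\sigma=\sin2G$. The last term, $U=\frac14(Y\sigma Y+Z\sigma Z)-\frac12b\sin2g$, is diagonal:
\begin{align}
8U={}&(D+h)(2-D)\,\sigma(D+h)\nonumber\\
&+D(2-D+h)\,\sigma(D-h)-2D(2-D)\sin2g .\nonumber
\end{align}

Let $\mathcal F$ be the class of smooth functions $F$ on $D\ge0$ that vanish for $D\ge4Mq$ and obey $(q\partial_D)^kF\lesssim\eta$ for each fixed $k$. It contains $\sigma$ and $\gamma-1$. The differences $\sigma(D\pm h)-\sin2g(D)$ belong to $(h/q)\mathcal F$, and $D\lesssim q$ on their support. Hence $U/h\in\mathcal F$.

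Call a product \emph{small} if it consists of one function from $\mathcal F$ and a bounded number of factors $X$, $Y/\sqrt q$ and $Z/\sqrt q$. It involves only levels with $D\lesssim q$, where the matrix elements of $R$ are $\lesssim\sqrt q$. Its norm is therefore $\lesssim\eta$. Its commutator with $P$ is a sum of small products, because
\begin{gather}
[P,Y/\sqrt q]=-iX,\qquad[P,X]=iq\,(Y/\sqrt q),\nonumber\\
[P,F]=-\frac{i}{2\sqrt q}\left(RF_1+F_1R^\dagger\right),\nonumber
\end{gather}
where $F_1=q[F(D+h)-F(D)]/h\in\mathcal F$. Writing $Z/h=P/\sqrt q$ in $\tilde H/h$ and moving $P$ to the right, we obtain
\begin{equation}
(\tilde H-H_0)/h=B_1P+B_0 ,\label{eq:pert}
\end{equation}
where $B_0$ and $B_1$ are sums of a bounded number of small products.

\emph{Moments.} The explicit time dependence of $P$ nearly cancels the effect of $H_0$:
\begin{equation}
\partial_\tau P+\frac ih[H_0,P]=\tfrac14(DP+PD).\nonumber
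\end{equation}
The repeated commutators of $P$ with $D$ have norm at most $1$. With Eq.~(\ref{eq:pert}) it follows that
\begin{equation}
\partial_\tau P^k+\frac ih[\tilde H,P^k]=\left(\frac k2D+B\right)P^k+\sum_{l<k}O_lP^l ,\nonumber
\end{equation}
where $B\lesssim\eta$ and $\|O_l\|=O(1)$. By localization, the norms $a_k=\|P^k\tilde\psi\|$ obey
\begin{equation}
\dot a_k\le\left[\frac k2\min(2,Mq)+\|B\|\right]a_k+O(1)\sum_{l<k}a_l\nonumber
\end{equation}
up to negligible terms. We have $\int_0^T\min(2,Mq)\,d\tau\le2+2\ln M$ and $\int_0^T\|B\|\,d\tau\to0$. Since $a_0=1$ and $T\le M$, Gronwall's inequality and induction on $k$ prove Eq.~(\ref{eq:mom}) for $\tilde\psi$. The same argument with $B_0=B_1=0$ proves it for $\psi_0$.

\emph{Comparison with counter-twisting.} Equations~(\ref{eq:mom}) and (\ref{eq:pert}) and Duhamel's formula give $\tilde\psi-\psi_0\lesssim\eta$. Consequently
\begin{equation}
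\|P(\tilde\psi-\psi_0)\|^2\le\|\tilde\psi-\psi_0\|\,\|P^2(\tilde\psi-\psi_0)\|\lesssim\eta .\nonumber
\end{equation}
At $\tau=T$ we have $P=J_z$. Moreover $S/h$ is then negligible by Eq.~(\ref{eq:flat}), because $\sqrt M\ge(\ln N)^{3/2}$. So $\psi-\tilde\psi$ is negligible, and at the end of the sequence
\begin{equation}
\|\psi-\psi_0\|\to0,\qquad\|J_z(\psi-\psi_0)\|\to0 .\label{eq:compare}
\end{equation}

\subsubsection{Calculation of the output fluctuations}

It remains to find the variance of $\psi_0$. We use the Heisenberg picture of $H_0$, with a prime for $2\,d/d\tau$. Then $X'=Z^2-Y^2$ and $Z'=Q-Z$, where
\begin{equation}
Q=\tfrac12(DZ+ZD)=DZ-\tfrac i2hY .\nonumber
\end{equation}
Using $[X,[X,Z]]=h^2Z$ and $X^2+Y^2=1+h-Z^2$, we find exactly
\begin{equation}
Z''=\left(1+h-\tfrac14h^2\right)Z-2Z^3 .\nonumber
\end{equation}
Write $Z=Z_-+Z_++\frac14(Z^3-hZ)$, with
\begin{equation}
Z_-=Z-\tfrac12Q,\qquad Z_+=\tfrac12Q-\tfrac14Z^3+\tfrac14hZ .\nonumber
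\end{equation}
These operators obey
\begin{align}
Z_-'+Z_-&=Z^3-\tfrac12\left(h-\tfrac14h^2\right)Z,\nonumber\\
Z_+'-Z_+&=\tfrac14hQ-\tfrac18h^2Z-\tfrac14\left(QZ^2+ZQZ+Z^2Q\right).\nonumber
\end{align}

Apply the right-hand sides to $\psi_0$. By Eq.~(\ref{eq:mom}), $Z^k\psi_0\lesssim(h/\sqrt q)^k$. By localization, a further factor $D$ or $Y$ on the left contributes $\lesssim q$ or $\lesssim\sqrt q$, respectively. Since $h\le8q$, the first right-hand side is $\lesssim h^2/\sqrt q$. In the second we move every $Z$ to the right. This leaves multiples of $hDZ$, $h^2Y$, $h^2Z$, $DZ^3$, $hYZ^2$, $h^2XZ$ and $h^3Y$, each of which gives $\lesssim h^2\sqrt q$.

Propagation from $\tau$ to $T$ multiplies the first remainder by $\sqrt q$ and the second by $1/\sqrt q$. At $\tau=T$ we also have $(Z^3-hZ)\psi_0\lesssim h^2$. Up to an error $\lesssim h^2$, therefore,
\begin{equation}
Z(T)|0\rangle=e^{-T/2}Z_-|0\rangle+e^{T/2}Z_+|0\rangle .\nonumber
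\end{equation}
From $Z=\frac i2(R-R^\dagger)$ we obtain
\begin{gather}
Z|0\rangle=iN^{-1/2}|1\rangle,\qquad Q|0\rangle=iN^{-3/2}|1\rangle,\nonumber\\
Z^3|0\rangle=iN^{-3/2}\left(3|1\rangle-\sqrt6\,|3\rangle\right)+O(N^{-5/2}).\nonumber
\end{gather}
With $e^T=4vN$ this gives
\begin{equation}
J_z(T)|0\rangle=\frac{i}{4\sqrt v}\left[(1+v)|1\rangle+\sqrt6\,v\,|3\rangle\right]+o(1).\nonumber
\end{equation}

The actual state $\psi$ contains only even $n$, so $\langle J_y\rangle=\langle J_z\rangle=0$ at all times. By Eq.~(\ref{eq:compare}) its final variance is
\begin{equation}
\Delta J_z^2=\frac{1+2v+7v^2}{16v}+o(1).\nonumber
\end{equation}
The kicks commute with $X$, so they leave the length of the mean spin unchanged. Equation~(\ref{eq:vis}) thus applies with the twist-and-turn time $T$ alone, and gives
\begin{equation}
\mathcal V\ge\frac{1-v}{1+v}-o(1).\nonumber
\end{equation}
For $v=1/7$ we get $\Delta J_z^2\to5/8$ and $\mathcal V\ge3/4-o(1)$. Since $\xi_S^2=4\Delta J_z^2/(N\mathcal V^2)$, this completes the proof of Eq.~(\ref{eq:main}).

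\subsubsection{Sequences of fixed length}

Consider a fixed list of kicks, placed at fixed times before a stopping time $T_1$. They carry the curve $\theta=\frac12\arcsin u$ to a graph $g(D,\tau)$ with $g(0,\tau)=0$. This function is holomorphic and bounded on a neighbourhood of $D=0$ that does not depend on $N$. Suppose that $g(D,T_1)=O(D^\mu)$.

Take $v=1/4$ and $T_1=\frac{\mu}{\mu+1}\ln N$, so that the final value of $q$ obeys $q^{\mu+1}=1/N$. Equation~(\ref{eq:small}) holds up to $T_1$ because $Mq\ll\eta$. The proof of Eq.~(\ref{eq:mom}) used only Eqs.~(\ref{eq:small}) and (\ref{eq:HJ}) and localization, so $Z\tilde\psi\lesssim h/\sqrt q$. At $T_1$ the truncated $S$ has $\partial_DS\lesssim q^\mu$. Comparing matrix elements gives $e^{-iS/h}Ze^{iS/h}-Z\lesssim q^{\mu+1/2}$. Hence
\begin{equation}
Z\psi\lesssim h/\sqrt q+q^{\mu+1/2}\lesssim h/\sqrt q .\nonumber
\end{equation}
Localization gives $\langle X\rangle\to1$, and so $\xi_S^2\lesssim1/(Nq)=N^{-\mu/(\mu+1)}$.

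The cancellation of $M$ orders of the bend was purely classical and required only that $M$ be large. Carrying it out with a fixed large integer $M\ge\mu$ supplies a suitable list of kicks. This proves Eq.~(\ref{eq:fixed}).

For Eq.~(\ref{eq:one}), write $g=g_1D+g_2D^2+O(D^3)$. Between kicks, Eq.~(\ref{eq:HJ}) gives
\begin{equation}
\dot g_1=\tfrac12-2g_1,\qquad\dot g_2=\tfrac32g_1-3g_2 ,\nonumber
\end{equation}
with stationary values $1/4$ and $1/8$. A kick lowers $g_1$ by $s$. A time $\tau$ after a single kick,
\begin{equation}
g_1=\tfrac14-se^{-2\tau},\qquad g_2=\tfrac18-\tfrac32s\left(e^{-2\tau}-e^{-3\tau}\right).\nonumber
\end{equation}
Both vanish for $s=9/16$ and $e^{-\tau}=2/3$. This is the case $\mu=3$.

\end{document}
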